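\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title[The AFL bound at the hitting time]{Absorption and the
Alon--Frankl--Lov\'asz bound\\ at the hitting time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Run the random $r$-uniform hypergraph process on $n$ vertices, where
$r\mid n$, until its last isolated vertex disappears. We prove that,
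with high probability, every $q$-colouring of the resulting hypergraph
has a perfect matching with $(1-o(1))n/(r+q-1)$ edges of one colour.
Both the time and the constant are best possible, and we describe the
colourings that come close to the bound. This settles the threshold
problem for the discrepancy of perfect matchings posed by H\`an, Lang,
Marciano, Pavez-Sign\'e, Sanhueza-Matamala, Treglown and
Z\'arate-Guer\'en. The main result is an absorption theorem: at the
same moment there is a set of $o(n)$ vertices such that \emph{every}
superset of it whose size is divisible by $r$ spans a perfect matching.
Taking the whole vertex set recovers Kahn's hitting-time theorem for
Shamir's problem. The proof turns an absorber for one prescribed set
into an absorber for all sets by a random self-reduction.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Discrepancy theory asks how much imbalance an edge colouring must
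create on some spanning structure of its host. For perfect matchings
in a complete hypergraph this is a Ramsey question, because a
monochromatic matching can always be completed. In a sparse host the
completion becomes the main difficulty. The colouring decides which
vertices are left over, and it may do so in exponentially many ways.
The most demanding host is a random hypergraph that has only just
acquired a perfect matching.

An $r$-graph is an $r$-uniform hypergraph. A matching is a family of
disjoint edges, $V(M)$ is the set of vertices covered by a matching
$M$, and $\nu(H)$ is the largest number of edges in a matching of $H$.
We write $G^{(r)}(n,p)$ for the binomial random $r$-graph, and
abbreviate ``with probability tending to one'' to w.h.p. The integers
$r,q\ge2$ are fixed, $V=[n]=\{1,\ldots,n\}$, and
\[
 L=r+q-1.
\]
Alon, Frankl and Lov\'asz~\cite{AFL} proved that every $q$-colouring of
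the complete $r$-graph on $V$ has a monochromatic matching with
$\floor{(n+q-1)/L}$ edges. To see where the constant $1/L$ comes from,
take positive integers $c_1,\ldots,c_q$ with sum $L$, and split $V$
into parts $V_i$ of size $c_in/L+O(1)$. Each $r$-set $e$ has an index
$i$ with $|e\cap V_i|\ge c_i$, which we use as its colour. Such a
\emph{threshold colouring} has no monochromatic matching larger than
$n/L+O(1)$, and neither does its restriction to any subhypergraph.

H\`an, Lang, Marciano, Pavez-Sign\'e, Sanhueza-Matamala, Treglown and
Z\'arate-Guer\'en \cite[Section~5.3]{HLM} showed that, for
$p\ge Cn^{1-r/2}$, w.h.p.\ every $q$-colouring of $G^{(r)}(n,p)$ has a
perfect matching in which some colour has significantly more than a
$1/q$ share. They asked for the correct threshold. Perfect matchings
appear much earlier, at $p=\Theta(n^{1-r}\log n)$~\cite{JKV}.
Gishboliner, Glock, Michaeli and Sgueglia~\cite[Theorem~1.4]{GGMS}
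returned to the question and reached this density, with the optimal
constant $1/L$, for a single colouring fixed \emph{before} the random
hypergraph is drawn. We answer the question for all colourings at once.

\subsection{The random process}
Give each $r$-subset of $V$ an independent Poisson process of rate one,
and let $G_s$ consist of the sets with an arrival in $[0,s]$. The edges
appear in uniformly random order, so this is the usual random $r$-graph
process. Put
\[
 \tau=\min\{s:G_s\text{ has no isolated vertex}\},\qquad
 s_*=\frac{\log n}{\binom{n-1}{r-1}}.
\]
It is standard that w.h.p.\ $0.99s_*\le\tau\le2s_*$.

\subsection{The three results}

\begin{theorem}[The AFL bound at the hitting time]\label{thm:disc}
Let $\mu>0$, and let $n\to\infty$ through multiples of $r$. Then
w.h.p.\ every $q$-colouring of the edges of $G_\tau$ has a perfect
matching with at least $(1-\mu)n/L$ edges of the same colour.
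\end{theorem}

No perfect matching exists before time $\tau$, and threshold colourings
show that $1/L$ cannot be increased. The property in the theorem is
increasing. Hence, for fixed real $x$ and $p=(\log n+x)/\binom{n-1}{r-1}$,
it holds in $G^{(r)}(n,p)$ with probability tending to $\exp(-e^{-x})$,
the limiting probability of having no isolated vertex. In particular,
the threshold does not depend on the number of colours.

The reason behind Theorem~\ref{thm:disc} does not involve colours.

\begin{theorem}[Absorption at the hitting time]\label{thm:absorb}
For every $\mu>0$, w.h.p.\ there is a set $A\subseteq V$ with
$|A|\le\mu n$ such that $G_\tau[W]$ has a perfect matching whenever
\[
 A\subseteq W\subseteq V\qquad\text{and}\qquad r\mid|W|.
\]
\end{theorem}

The case $W=V$ is Kahn's theorem~\cite{Kahn}, which our proof does not
use. When $r\mid n$, Theorem~\ref{thm:absorb} implies that \emph{every}
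matching of $G_\tau$ extends to a perfect matching once its at most
$\mu n$ edges meeting $A$ are deleted. Thus any statement about large
matchings that tolerates $o(n)$ errors passes to perfect matchings as
soon as these exist. As a second instance, the stability theorem of
Kan, Lu and Yuan~\cite{KLY} for complete hosts has the following
counterpart.

\begin{theorem}[Stability at the hitting time]\label{thm:stability}
For every $\eps>0$ there is $\mu>0$ such that w.h.p., for $r\mid n$,
the following holds. Suppose that $\chi$ is a $q$-colouring of $G_\tau$
in which no perfect matching has more than $(1+\mu)n/L$ edges of one
colour. Then there are positive integers $c_1,\ldots,c_q$ with sum $L$
and a partition $V=V_1\sqcup\cdots\sqcup V_q$ with
$\bigl||V_i|-c_in/L\bigr|\le\eps n$ such that
\[
 |e\cap V_{\chi(e)}|\ge c_{\chi(e)}
\]
for all but at most an $\eps$-fraction of the edges $e$ of $G_\tau$.
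\end{theorem}

\subsection{Related work and proof strategy}
For graphs, the optimal colour bias in random hosts was found by
Gishboliner, Krivelevich and Michaeli~\cite{GKM}. For hypergraph
matchings that need not be perfect, the AFL bound was transferred to
sparse random hosts in~\cite{GGMS}. Liu, Turevskii, Wang and
Yan~\cite{LTWY} gave a proof without topology, and Keevash and
Michaeli~\cite{KM} proved a further robust version.

Completing an arbitrary matching is the purpose of the absorbing method
of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Montgomery~\cite{Mont}
developed absorbers with flexible sets in random graphs, and Ferber and
Kwan~\cite{FK} built absorbers in random hypergraphs of density
polynomially above the threshold. These constructions are assembled
from small gadgets. For $r\ge3$, the hypergraph $G_\tau$ is locally too
close to a tree to supply the gadgets. The methods that do reach the
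threshold~\cite{JKV,FKNP,Kahn} treat one vertex set at a time. Their
failure probability is at least that of an isolated vertex, so a union
bound over all $W$ is not available.

Our proof has two stages. In the first, we absorb one prescribed set at
average degree $c\log n$, for arbitrarily small $c>0$. We find a random
matching whose uncovered set is small and well spread, and finish it
with the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP}.
Constructing spread measures from partial random matchings is a known
technique~\cite{PSSS,KKKOP}. Conditioning on a maximal set that violates
spreadness comes from work on sunflowers~\cite{ALWZ}.

The second stage is the main new step. Given any set to be absorbed, we
cover it by a random matching in a fixed hypergraph of bounded degree.
The matching is chosen by a local rule, and it leaves every vertex
uncovered with exactly the same probability. The vertices therefore
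split into boundedly many fixed classes, and in each class the uncovered
set is exactly a binomial random subset. Its law does not depend on the
set being absorbed. It now suffices to absorb a typical subset of each
class, and the only union bound is over the classes. This is a random
self-reduction in the sense of complexity theory~\cite{FF}. The exact
probabilities come from fractional matchings, obtained from expansion
by duality as in Devlin and Kahn~\cite{DK}.

Sections~\ref{sec:one} and~\ref{sec:all} carry out the two stages.
Section~\ref{sec:hitting} proves Theorem~\ref{thm:absorb}, and
Section~\ref{sec:colours} deduces Theorems~\ref{thm:disc}
and~\ref{thm:stability}. Logarithms are natural, and parts of a
partition may be empty.

\section{Absorbing one prescribed set}\label{sec:one}

\subsection{Joined hypergraphs and fans}
Call an $r$-graph \emph{$h$-joined} if, for any two disjoint sets of $h$
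vertices each, some edge has one vertex in the first and $r-1$ in the
second. Let $X$ and $B$ be disjoint vertex sets. A \emph{$k$-fan system}
from $X$ into $B$ assigns to each $x\in X$ a \emph{fan} of $k$ edges,
each consisting of $x$ and $r-1$ vertices of $B$, so that no vertex of
$B$ lies in two edges of the system.

\begin{lemma}[Joined hypergraphs]\label{lem:joined}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $\eta>0$ there is $D$ such that $G^{(r)}(N,p)$ is
w.h.p.\ $\ceil{\eta N}$-joined whenever $p\ge DN^{1-r}$.
\item In an $h$-joined $r$-graph, every set of $2h$ vertices contains
an edge.
\item In an $h$-joined $r$-graph, let $X,B$ be disjoint sets with
$|B|\ge k(r-1)|X|+h$. Then some subset of $X$ of size at least $|X|-h$
has a $k$-fan system into $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), put $h=\ceil{\eta N}$. A given pair of sets has no suitable
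edge with probability at most $\exp(-ph\binom h{r-1})\le e^{-2N}$ if $D$
is large, and there are at most $3^N$ pairs. Part (b) is immediate.
For (c), add edges that are disjoint within $B$ for as long as possible,
allowing at most $k$ at each vertex of $X$. At least $h$ vertices of $B$
remain unused, so fewer than $h$ vertices of $X$ have an incomplete fan.
\end{proof}

\subsection{A matching with a spread leftover}
A random subset $P$ of a finite set is \emph{$\sigma$-spread} if
$\Prob(T\subseteq P)\le\sigma^{|T|}$ for every set $T$. We use the
binomial form of~\cite[Theorem~1.6]{FKNP}; see also~\cite{PP}.

\begin{theorem}[Frankston--Kahn--Narayanan--Park]\label{thm:FKNP}
There is an absolute constant $K$ with the following property. Let $P$
be a $\sigma$-spread random subset of a finite set $\Omega$ with
$|P|\le\ell$ always. Then a binomial random subset of $\Omega$ of
density at least $K\sigma\log\ell$ contains a set in the support of $P$
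with probability $1-o(1)$, where the error tends to zero uniformly as
$\ell\to\infty$.
\end{theorem}

Applied directly to perfect matchings, this requires average degree
$C\log n$ with $C$ large. We gain an arbitrary constant factor by
leaving only a small, well-spread set to be matched.

\begin{lemma}[Spread leftover]\label{lem:leftover}
For every $\rho\in(0,1/10)$ there is $\eta>0$ such that the following
holds for large $b$. Every $\ceil{\eta b}$-joined $r$-graph $G$ on $b$
vertices has a vertex set $B$ with $|B|\ge b/2$ and a random matching
$M$ in $G[B]$ such that $U=B\setminus V(M)$ is $9\rho$-spread and always
has at least $\rho b/2$ elements.
\end{lemma}

\begin{proof}
Put $h=\ceil{\eta b}$, with $\eta$ so small that $2h\le\rho b/2$ and
$(2\rho)^{-2h}\le2^{\rho b/2}$. Choose a uniformly random set $U_0$ of
$\ceil{\rho b}$ vertices. Take a maximal matching $M_0$ of $G-U_0$ by
some fixed rule, and let $U_1=V(G)\setminus V(M_0)$. By
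Lemma~\ref{lem:joined}(b), $|U_1\setminus U_0|<2h$. Hence, for a set $T$
of size $j\ge\rho b/2$,
\begin{equation}\label{eq:large-T}
 \Prob(T\subseteq U_1)\le\Prob(|T\cap U_0|\ge j-2h)
 \le2^j(2\rho)^{j-2h}\le(8\rho)^j.
\end{equation}
Let $T_0$ be inclusion-maximal subject to
$\Prob(T_0\subseteq U_1)\ge(9\rho)^{|T_0|}$; the empty set satisfies
this inequality. By~\eqref{eq:large-T}, $|T_0|<\rho b/2$. Put
$B=V(G)\setminus T_0$, and let $M$ be $M_0$ conditioned on
$T_0\subseteq U_1$. Then $U=U_1\setminus T_0$ has at least $\rho b/2$
elements. For nonempty $T\subseteq B$, maximality gives
\[
 \Prob(T\subseteq U)
 =\frac{\Prob(T_0\cup T\subseteq U_1)}{\Prob(T_0\subseteq U_1)}
 <(9\rho)^{|T|}.\qedhere
\]
\end{proof}

\begin{lemma}[One prescribed set]\label{lem:one}
There is a constant $C_r$, depending only on $r$, with the following
property. Let $G$ be an $r$-graph, and let $B$ be a set given by
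Lemma~\ref{lem:leftover}, with parameters $\rho$ and $b$, for an induced
subhypergraph of $G$. Let $k\ge(r/\rho)^{r^2}$. Suppose that $X$ has a
$k$-fan system into $B$ in $G$, that $|X|\le\rho b/(4r)$, and that
$r\mid|X|+|B|$. Let $G'$ be a binomial random $r$-graph on $B$ of
density at least $C_r\rho\, b^{1-r}\log b$. Then $(G\cup G')[X\cup B]$
has a perfect matching with probability $1-o(1)$ as $b\to\infty$,
uniformly in $G$, $B$ and $X$.
\end{lemma}

\begin{proof}
Let $M$ and $U$ be as in Lemma~\ref{lem:leftover}. Independently of $M$
and of each other, let the vertices of $X$ choose uniformly random edges
from their fans. Delete the edges of $M$ that meet a chosen edge, and
add the chosen edges. This gives a matching $M^*$ of $G[X\cup B]$
covering $X$. Put $U^*=B\setminus V(M^*)$. Then
\[
 r\mid|U^*|,\qquad |U^*|\ge|U|-(r-1)|X|\ge\rho b/4,\qquad
 U^*\subseteq U\cup U',
\]
where $U'$ is the union of the deleted edges.

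\step{Step 1: the set $U^*$ is spread.}
Condition on $M$, and let $T\subseteq V(M)$ meet $j$ edges of $M$, so
that $|T|/r\le j\le|T|$. If $T\subseteq U'$, each of these edges has a
vertex in a chosen fan edge. There are at most $r^j$ ways to specify one
such vertex in each. The specified vertices determine at least $j/r$
distinct fan edges, and these are all chosen with probability at most
$k^{-j/r}$. Thus
\[
 \Prob(T\subseteq U'\mid M)\le r^{|T|}k^{-|T|/r^2}\le\rho^{|T|}.
\]
The bound is trivial if $T\not\subseteq V(M)$. Summing over the possible
values of $T\cap U$, we get
$\Prob(T\subseteq U^*)\le(9\rho+\rho)^{|T|}$ for every $T$.

\step{Step 2: complete the matching.}
Let $P$ be a uniformly random partition of $U^*$ into $r$-sets. Given
$U^*$, of size $u$, a fixed family $F$ of $j$ disjoint $r$-subsets of
$U^*$ lies in $P$ with probability
\[
 \frac{(r!)^j(u/r)_j}{(u)_{rj}}
 \le\left(\frac{(r-1)!\,e^r}{u^{r-1}}\right)^j.
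\]
Here $(u)_i$ is the falling factorial, and we used $(u)_i\ge(u/e)^i$.
By Step~1, the random set $P\subseteq\binom Br$ is $\sigma$-spread with
\[
 \sigma=(10\rho)^r(r-1)!\,e^r\left(\frac4{\rho b}\right)^{r-1}
 =O_r(\rho\,b^{1-r}).
\]
Apply Theorem~\ref{thm:FKNP} with $\ell=b$. With probability $1-o(1)$,
$G'$ contains a possible value of $P$. Together with a corresponding
value of $M^*$, it forms a perfect matching of $X\cup B$.
\end{proof}

\section{From one set to all sets}\label{sec:all}

We first find a hypergraph of bounded degree in which fractional degrees
can be prescribed freely. We then round its fractional matchings by a
local rule that preserves every marginal exactly.

\subsection{Prescribing fractional degrees}
Call an $r$-graph $H$ on $Z$ \emph{flexible} if, for every
$y\in[1/2,1]^Z$, there are weights $x_e\ge0$ on its edges with
$\sum_{e\ni v}x_e=y_v$ for all $v\in Z$.

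\begin{lemma}[Flexible subhypergraph]\label{lem:flexible}
There are integers $D,\Delta$, depending only on $r$, such that w.h.p.\
$G^{(r)}(z,Dz^{1-r})$ has a flexible induced subhypergraph with at least
$z/3$ vertices and maximum degree at most $\Delta$.
\end{lemma}

\begin{proof}
Put $h=\ceil{z/(20r)}$. For large $D$, the random $r$-graph $G$ is
w.h.p.\ $h$-joined and has at most $Dz$ edges. The set $Z'$ of vertices
of degree at most $\Delta=2rD$ then has size at least $z/2$. For large
$z$ we have $|Z'|\ge(6r+3)h$.

\step{Step 1: pass to an expanding set.}
Consider pairs $(S_0,T_0)$ of disjoint subsets of $Z'$ such that
$|S_0|\le2h$, $|T_0|\le2r|S_0|$, and every edge of $G[Z']$ with exactly
one vertex in $S_0$ meets $T_0$. The empty pair qualifies. Choose a pair
with $|S_0|$ largest. At least $h$ vertices of $Z'$ lie outside
$S_0\cup T_0$, so $|S_0|<h$ because $G$ is $h$-joined. Put
$Z=Z'\setminus(S_0\cup T_0)$ and $H=G[Z]$. Then
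$|Z|\ge|Z'|-(2r+1)h$, which is at least $z/3$ and at least $(4r+2)h$.

We claim that, for disjoint $S,T\subseteq Z$,
\begin{equation}\label{eq:expansion}
 \text{if every edge of $H$ meeting $S$ also meets $T$, then }
 |T|\ge2r|S|.
\end{equation}
If this failed with $1\le|S|\le h$, the pair $(S_0\cup S,T_0\cup T)$
would contradict the choice of $S_0$. If $|S|>h$, take $S'\subseteq S$
of size $h$. Since $G$ is $h$-joined, fewer than $h$ vertices of $Z$ lie
outside $S'\cup T$. Hence $|S|<2h$ and $|T|>|Z|-2h\ge4rh$, which
proves~\eqref{eq:expansion}.

\step{Step 2: duality.}
Let $y\in[1/2,1]^Z$. By Farkas' lemma, it suffices to show that
$\sum_vy_vw_v\ge0$ for every $w\in\mathbb R^Z$ with
$\sum_{v\in e}w_v\ge0$ on all edges $e$ of $H$. For $\theta>0$, an edge
with a vertex of weight below $-\theta$ has a vertex of weight above
$\theta/(r-1)$. Thus~\eqref{eq:expansion} gives
\[
 |\{v:w_v>\theta/(r-1)\}|\ge2r\,|\{v:w_v<-\theta\}|.
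\]
Integrating over $\theta$ yields $(r-1)\sum_vw_v^+\ge2r\sum_vw_v^-$,
where $w^+$ and $w^-$ are the positive and negative parts of $w$.
Therefore $\sum_vy_vw_v\ge\frac12\sum_vw_v^+-\sum_vw_v^-\ge0$.
\end{proof}

\subsection{A leftover with a fixed law}
For the rest of this section, take $\Delta$ from
Lemma~\ref{lem:flexible} and put
\[
 \alpha=\frac1{8r},\qquad t=\bigl(r(\Delta+16r)\bigr)^3.
\]
The point of the next lemma is that neither the classes nor the laws in
its conclusion depend on $Y'$.

\begin{lemma}[Self-reduction]\label{lem:reduction}
Let $H$ be a flexible $r$-graph on $Z$ with maximum degree at most
$\Delta$, and fix a $16r$-fan system from a set $Y$ into $Z$. There is a
partition $Z=Z_1\sqcup\cdots\sqcup Z_t$ with the following property.
For every $Y'\subseteq Y$ there is a random matching $M$, made of fan
edges and edges of $H$, such that $V(M)\cap Y=Y'$ always and, for each
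$i$, the set $Z_i\setminus V(M)$ is a binomial random subset of $Z_i$ of
density $1-\alpha$.
\end{lemma}

\begin{proof}
Define a graph $\Gamma$ on $Z$ by joining two vertices if they lie in a
common edge of $H$ or in edges of the same fan. Its maximum degree is at
most $(r-1)(\Delta+16r)$, so a ball of radius three has at most $t$
vertices. Greedily partition $Z$ into $t$ classes so that any two
vertices in one class are at distance at least four in $\Gamma$.

Now fix $Y'$, and let $Z^*\subseteq Z$ consist of the vertices in the
fans of $Y'$. Since $H$ is flexible, there are weights $x_e\ge0$ with
\begin{equation}\label{eq:degrees}
 \sum_{e\ni v}x_e=
 \begin{cases}\alpha/2,&v\in Z^*,\\ \alpha,&v\in Z\setminus Z^*.\end{cases}
\end{equation}

\step{Step 1: a local rule with exact marginals.}
Each vertex of $Y'$ chooses a uniformly random edge of its fan. Each
edge $e$ of $H$ is \emph{proposed} with a probability $\pi_e$, to be
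fixed below. All these choices are independent. A proposed edge is
\emph{accepted} if it meets no chosen fan edge and no other proposed
edge. Let $M$ consist of the chosen fan edges and the accepted edges.
It is a matching with $V(M)\cap Y=Y'$.

Let $a_e$ be the probability that no chosen fan edge meets $e$. Then
$a_e\ge1-r/(16r)\ge1/2$. Write $f\sim e$ if $f\ne e$ is an edge of $H$
meeting $e$. The edge $e$ is accepted with probability
$\pi_ea_e\prod_{f\sim e}(1-\pi_f)$, and we want this to equal $x_e$.
On the box $\prod_e[0,4x_e]$ we have
$\sum_{f\sim e}\pi_f\le4r\alpha=1/2$. Hence the continuous map
\[
 (\pi_e)_e\longmapsto
 \left(\frac{x_e}{a_e\prod_{f\sim e}(1-\pi_f)}\right)_e
\]
sends the box to itself. By Brouwer's theorem it has a fixed point,
which we take as $\pi$. Note that $\pi_e\le4\alpha<1$.

A vertex of $Z^*$ lies in a chosen fan edge with probability
$1/(16r)=\alpha/2$. The different ways of covering a vertex are mutually
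exclusive. By~\eqref{eq:degrees}, every vertex of $Z$ is therefore
covered with probability exactly $\alpha$.

\step{Step 2: independence within a class.}
Each of our independent choices belongs to a clique of $\Gamma$, namely
an edge of $H$ or the part of a fan inside $Z$. Whether $v$ is covered
is determined by the choices whose cliques contain $v$ or a neighbour of
$v$. If one choice is of this kind for both $v$ and $v'$, then $v$ and
$v'$ are at distance at most three. The vertices of $Z_i$ thus depend on
pairwise disjoint sets of choices, and are covered independently.
\end{proof}

\subsection{An absorber for all sets}

\begin{lemma}[Core absorber]\label{lem:core}
For every $c>0$ there is $\zeta=\zeta(r,c)>0$ such that the following
holds w.h.p.\ for $G\sim G^{(r)}(N,p)$ with $p\ge cN^{1-r}\log N$. There
are disjoint vertex sets $R$ and $Y$ with $|Y|\ge\zeta N$ such that
$G[R\cup Y']$ has a perfect matching for every $Y'\subseteq Y$ with
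$r\mid|R|+|Y'|$.
\end{lemma}

\begin{proof}
Couple $G$ so that it contains three independent copies $F_1,F_2,F_3$ of
$G^{(r)}(N,p/3)$.

\step{Step 1: parameter selection.}
Recall that $t$ depends only on $r$, and put $b=\floor{N/(2t)}$. Choose
a constant $\rho\in(0,1/10)$ so small that
$C_r\rho\,b^{1-r}\log b\le p/3$ for large $N$. Put
\[
 k=\ceil{(r/\rho)^{r^2}},\qquad a=\floor{\frac{\rho b}{4rk}}.
\]
Both $a$ and $b$ are linear in $N$. Finally let $h=\ceil{\eta N}$, where
$\eta>0$ is sufficiently small in terms of $r$, $\rho$ and $k$. By
Lemma~\ref{lem:joined}(a), $F_1$ is w.h.p.\ $h$-joined.

\step{Step 2: the fixed structure.}
Take $t$ disjoint blocks of $b$ vertices. Apply
Lemma~\ref{lem:leftover} to $F_1$ in each block, obtaining sets
$B_1,\ldots,B_t$. Choose $a$ vertices outside the blocks. Since
$|B_i|\ge b/2\ge k(r-1)a+h$, we may apply Lemma~\ref{lem:joined}(c) once
for each $i$. It gives a set $X$ of at least $a-th\ge a/2$ of these
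vertices that has a $k$-fan system in $F_1$ into every $B_i$.

Set aside a subset $E\subseteq X$ of size $t(r-1)$, which will correct
divisibility. Now expose $F_2$. Its density exceeds
$D|X\setminus E|^{1-r}$ for large $N$. By Lemma~\ref{lem:flexible}, it
w.h.p.\ contains a flexible $r$-graph $H$ of maximum degree at most
$\Delta$ on a set $Z\subseteq X\setminus E$ with $|Z|\ge a/7$.

Choose $\floor{|Z|/(32r^2)}$ further vertices, outside $X$ and the
blocks. By Lemma~\ref{lem:joined}(c), all but $h$ of them form a set $Y$
with a $16r$-fan system in $F_1$ into $Z$. Then $|Y|\ge\zeta N$ for some
$\zeta=\zeta(r,c)>0$. Let $Z_1,\ldots,Z_t$ be the classes given by
Lemma~\ref{lem:reduction}, and put
\[
 R=E\cup Z\cup B_1\cup\cdots\cup B_t.
\]

\step{Step 3: absorb a typical subset of each class.}
None of these choices depends on $F_3$. Call $U\subseteq Z_i$
\emph{$i$-bad} if, for some $E'\subseteq E$ with
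$r\mid|U|+|E'|+|B_i|$, the $r$-graph $(F_1\cup F_3)[U\cup E'\cup B_i]$
has no perfect matching. There are boundedly many sets $E'$, and
$U\cup E'\subseteq X$ has size at most $\rho b/(4r)$. By
Lemma~\ref{lem:one}, each fixed $U$ is $i$-bad with probability $o(1)$
over $F_3$, uniformly in $U$.

Given $F_3$, let $\beta_i$ be the probability that a binomial random
subset of $Z_i$ of density $1-\alpha$ is $i$-bad. The expectation of
$\beta_i$ is $o(1)$. By Markov's inequality, w.h.p.
\begin{equation}\label{eq:bad}
 \beta_1+\cdots+\beta_t<1.
\end{equation}
Fix $F_3$ satisfying~\eqref{eq:bad}. The whole hypergraph structure is
now fixed.

\step{Step 4: absorb an arbitrary set.}
Let $Y'\subseteq Y$ satisfy $r\mid|R|+|Y'|$, and take the random
matching $M$ of Lemma~\ref{lem:reduction}. Whatever $Y'$ is, the set
$U_i=Z_i\setminus V(M)$ is $i$-bad with probability exactly $\beta_i$.
By~\eqref{eq:bad}, some outcome of $M$ has no $i$ for which $U_i$ is
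$i$-bad.

For this outcome, $|E|+\sum_i(|U_i|+|B_i|)$ is divisible by $r$. Since
$|E|=t(r-1)$, we can partition $E$ into sets $E_1,\ldots,E_t$ with
$r\mid|U_i|+|E_i|+|B_i|$ for every $i$. Each set $U_i\cup E_i\cup B_i$
spans a perfect matching. These $t$ matchings and $M$ together form a
perfect matching of $G[R\cup Y']$.
\end{proof}

\section{Proof of the absorption theorem}\label{sec:hitting}

It remains to deal with vertices of low degree and to connect the rest
of the hypergraph to the set $Y$. Write $G^+=G_{2s_*}$, so that w.h.p.\
$G_\tau\subseteq G^+$.

\subsection{Covering small sets}
We use Haxell's theorem~\cite{Haxell}. Suppose that every edge of an
$r$-graph has one vertex in $S$ and $r-1$ in a disjoint set $X$. Suppose
also that, for every nonempty $S'\subseteq S$, no set of at most
$(2r-3)(|S'|-1)$ vertices of $X$ meets all the edges that meet $S'$.
Then some matching covers $S$.

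\begin{lemma}[Sparsity and covering]\label{lem:cover}
For every $\beta>0$ there is $\gamma>0$ such that w.h.p.\ the following
hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The maximum degree of $G^+$ is at most $10\log n$, and any two
vertices lie in at most two edges of $G^+$.
\item For every $T\subseteq V$ with $|T|\le\gamma n$, at most
$\beta|T|\log n$ edges of $G^+$ have two or more vertices in $T$.
\item Let $S,X$ be disjoint with $|S|\le\gamma n$. If each vertex of $S$
lies in at least $\beta\log n$ edges of $G_\tau$ whose other vertices
are in $X$, then some matching of such edges covers $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The degree bound follows from Chernoff's inequality. The expected number
of pairs lying in three edges is $O(n^2(\log n/n)^3)=o(1)$. This proves
(a).

For a fixed nonempty $T$, the count in (b) is binomial with mean at most
$r\gamma|T|\log n$. It exceeds $\beta|T|\log n$ with probability at most
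$(er\gamma/\beta)^{\beta|T|\log n}\le n^{-2|T|}$ if $\gamma$ is small.
A union bound proves (b).

For (c), apply (b) with $\beta/(3r)$ in place of $\beta$, and divide the
resulting $\gamma$ by $2r$. Suppose that Haxell's condition fails for
$S'\subseteq S$, as witnessed by $X'\subseteq X$. Then $T=S'\cup X'$ has
size at most $2r|S'|$, and at least $\beta|S'|\log n$ edges have two or
more vertices in $T$. This contradicts (b).
\end{proof}

\subsection{The absorbing set}
\begin{proof}[Proof of Theorem~\ref{thm:absorb}]
Put $\beta=1/1000$, and let $\gamma$ be given by Lemma~\ref{lem:cover}
for $\beta/2$. Set $\delta=\min\{\gamma/2,\ \mu/(3r),\ 1/(100r)\}$, and
fix a set $Q$ of $\floor{\delta n}$ vertices. Let $F_1,F_2,F_3$ consist
of the $r$-sets with an arrival in
\[
 [0,\,0.01s_*],\qquad(0.01s_*,\,0.02s_*],\qquad(0.02s_*,\,0.99s_*],
\]
respectively. These are independent binomial random $r$-graphs, and
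w.h.p.\ all three are contained in $G_\tau$.

\step{Step 1: remove the vertices of low degree.}
Let $S_1$ be the set of vertices that lie in fewer than $\beta\log n$
edges of $F_3$ whose other vertices avoid $Q$. The number of such edges
at a given vertex is binomial with mean at least $0.955\log n$. By
Chernoff's inequality, any binomial variable with mean at least
$0.95\log n$ is below $\beta\log n$ with probability at most $n^{-0.9}$.
Thus w.h.p.\ $|S_1|\le n^{0.2}$.

A \emph{chain} from $u$ to $v$ is a sequence of distinct edges of $G^+$
in which consecutive edges intersect, the first contains $u$, and the
last contains $v$. The expected number of chains with at most four edges
and specified ends $u\ne v$ is $O(n\log^4n)$ in total. Condition on the
presence of one such chain. Ignore its edges and all $r$-sets containing
both $u$ and $v$. The remaining counts at $u$ and at $v$ are
independent, and each has mean at least $0.95\log n$. So
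$u,v\in S_1$ with probability at most $n^{-1.8}$. Hence w.h.p.\ no chain
of at most four edges joins two vertices of $S_1$.

For each vertex of $S_1$, take its earliest edge in the process. This
edge belongs to $G_\tau$ by the definition of $\tau$. By the preceding
paragraph, these edges w.h.p.\ form a matching $M_1$, and the edges of
$G^+$ through any vertex outside $V(M_1)$ meet at most one edge of
$M_1$. By Lemma~\ref{lem:cover}(a), such a vertex lies in at most $2r$
edges of $G^+$ that meet $V(M_1)$.

The matching $M_1$ is determined by $F_3$ and the arrival times of the
$r$-sets meeting $S_1$. Condition on this information. On
$V\setminus V(M_1)$, the $r$-graphs $F_1$ and $F_2$ are still
independent and binomial.

\step{Step 2: build the core.}
Apply Lemma~\ref{lem:core} to $F_1$ on $Q\setminus V(M_1)$, with
$c=\delta^{r-1}/200$. W.h.p.\ we obtain sets
$R,Y\subseteq Q\setminus V(M_1)$ as in that lemma, with
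$|Y|\ge\zeta'n$ for a constant $\zeta'>0$.

\step{Step 3: remove the vertices badly joined to the core.}
Put $\beta'=0.004(\zeta')^{r-1}$. Let $S_2$ be the set of vertices
outside $Q\cup V(M_1)$ that lie in fewer than $\beta'\log n$ edges of
$F_2$ whose other vertices are in $Y$. The expected number of such edges
at a vertex exceeds $2\beta'\log n$. Hence the vertices belong to $S_2$
independently, each with probability at most $n^{-\kappa}$, for a
constant $\kappa>0$.

It follows that w.h.p.\ $|S_2|=o(n)$. Moreover, each vertex has
$O(\log n)$ neighbours in the already exposed $r$-graph $F_3$. By a
union bound, w.h.p.\ no vertex has more than $\ceil{2/\kappa}$ of these
neighbours in $S_2$. Put
\[
 S_3=(Q\cup S_2)\setminus(R\cup Y\cup V(M_1)),\qquad
 X=V\setminus(Q\cup S_2\cup V(M_1)).
\]
A vertex of $S_3$ is not in $S_1$. Only $O(1)$ of its edges in $F_3$
meet $V(M_1)$ or contain another vertex of $S_2$. It therefore lies in
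at least $(\beta/2)\log n$ edges of $F_3$ whose other vertices are in
$X$. As $|S_3|\le2\delta n\le\gamma n$, Lemma~\ref{lem:cover}(c) gives a
matching $M_2$ of $G_\tau[S_3\cup X]$ that covers $S_3$, with exactly
one vertex of $S_3$ in each edge. Define
\[
 A=V(M_1)\sqcup V(M_2)\sqcup R\sqcup Y.
\]
Then $A\supseteq Q\cup S_2$, and
$|A|\le rn^{0.2}+r|Q\cup S_2|\le3r\delta n\le\mu n$.

\step{Step 4: match an arbitrary superset.}
Let $\gamma'$ be given by Lemma~\ref{lem:cover} for $\beta'$. By
Lemma~\ref{lem:joined}(a) and (b), w.h.p.\ every set of more than
$\gamma'n$ vertices contains an edge of $G_\tau$. Fix an outcome of the
process with all the properties above.

Let $W\supseteq A$ with $r\mid|W|$. Take a maximal matching $M_3$ of
$G_\tau[W\setminus A]$, and let $S=W\setminus(A\cup V(M_3))$. Then
$|S|\le\gamma'n$. No vertex of $S$ is in $Q\cup S_2\cup V(M_1)$, so each
lies in at least $\beta'\log n$ edges of $G_\tau$ whose other vertices
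are in $Y$. By Lemma~\ref{lem:cover}(c), some matching $M_4$ of
$G_\tau[S\cup Y]$ covers $S$.

The vertices of $W$ not covered by $M_1\cup M_2\cup M_3\cup M_4$ form
the set $R\cup Y'$, where $Y'=Y\setminus V(M_4)$. Its size is divisible
by $r$, so it spans a perfect matching by Step~2. This completes a
perfect matching of $G_\tau[W]$.
\end{proof}

\section{From absorption to discrepancy and stability}\label{sec:colours}

Let $r\mid n$ and let $A$ be as in Theorem~\ref{thm:absorb}. Given a
matching $M$ of $G_\tau$, delete its edges that meet $A$. The set of
vertices left uncovered contains $A$ and has size divisible by $r$.
Therefore
\begin{equation}\label{eq:extension}
 \text{some perfect matching of $G_\tau$ contains at least
 $|M|-|A|$ edges of $M$.}
\end{equation}

\subsection{Proof of the discrepancy theorem}
\begin{proof}[Proof of Theorem~\ref{thm:disc}]
By~\cite[Theorem~1.2]{GGMS}, there is $C=C(r,q,\mu)$ such that, for
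$p\ge Cn^{1-r}$, w.h.p.\ every $q$-colouring of $G^{(r)}(n,p)$ has a
monochromatic matching with at least $(1-\mu/2)n/L$ edges. This applies
to $G_{0.99s_*}$, which is w.h.p.\ contained in $G_\tau$. Now
use~\eqref{eq:extension} with $|A|\le\mu n/(2L)$.
\end{proof}

\subsection{Proof of the stability theorem}
Once~\eqref{eq:extension} is available, the argument of Kan, Lu and
Yuan~\cite[Section~3]{KLY} carries over with sparse regularity. Its key
input is the following result~\cite[Lemma~2.1]{KLY}, in which
$\mathbf e_i$ is the $i$th coordinate vector.

\begin{lemma}[Kan--Lu--Yuan]\label{lem:KLY}
For every $\alpha>0$ there is $\delta>0$ with the following property.
Let $z_1,\ldots,z_t\in[0,1]^q$ have mean at most $1/L+\delta$ in every
coordinate. Suppose that, for independent uniform indices
$v_1,\ldots,v_r\in[t]$, all coordinates of $z_{v_1}+\cdots+z_{v_r}$ are
below one with probability at most $\delta$. Then there are positive
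integers $c_1,\ldots,c_q$ with sum $L$ such that the sets
\[
 I_i=\{v:\|z_v-\mathbf e_i/c_i\|_\infty<1/(4r^2)\}
\]
are disjoint, satisfy $\bigl||I_i|/t-c_i/L\bigr|\le\alpha$, and leave
out a set $I_0$ of at most $\alpha t$ indices.
\end{lemma}

Write $p=s_*$. The \emph{density} of an $r$-graph on disjoint sets
$X_1,\ldots,X_r$ is the proportion of transversal $r$-sets that are
edges. The tuple is \emph{$(\eta,p)$-regular} if its density changes by
at most $\eta p$ on passing to any subsets of relative size at least
$\eta$. We use the sparse regularity lemma~\cite[Lemma~3.1]{GGMS} in the
following form. Given $\eta>0$ and $t_0$, there are $T$ and
$0<\eta_0<1/(2T)$ as follows. Suppose that $q$ $r$-graphs on $V$ have
density at most $3p$ on all tuples of disjoint sets of size at least
$\eta_0n$. Then $V$ has an equitable partition into $t$ parts, with
$t_0\le t\le T$, such that for each of the $r$-graphs all but
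$\eta\binom tr$ tuples of parts are $(\eta,p)$-regular.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
We may assume that $\eps\le1$.

\step{Step 1: parameter selection.}
Put $\alpha=\eps/(100r)$ and $d=\eps/(100q)$. Take $\delta$ from
Lemma~\ref{lem:KLY}, and $\gamma$ from Lemma~\ref{lem:cover} with
$\beta=\alpha$. Choose $0<\eta<d$, $\mu>0$ and $t_0\ge2/\gamma$ so that
\[
 q\eta+\frac{r^2}{t_0}\le\delta,\qquad
 \frac{1/L+2\mu}{1-2\eta}<\frac1L+\delta.
\]
By Chernoff's inequality and a union bound, applied to $G_{0.99s_*}$
and $G^+$, w.h.p.\ $G_\tau$ has density between $p/2$ and $3p$ on every
tuple of disjoint sets of size at least $\eta_0n$. W.h.p.\ it also has
at least $n\log n/(2r)$ edges and satisfies~\eqref{eq:extension} with
$|A|\le\mu n$.

\step{Step 2: obtain the partition.}
Let $\chi$ satisfy the hypothesis, and let $H_1,\ldots,H_q$ be its
colour classes. By~\eqref{eq:extension}, $\nu(H_i)\le(1/L+2\mu)n$. Take
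a regular partition $X_1,\ldots,X_t$, and put $b=\floor{n/t}$. Let $J_i$
be the $r$-graph on $[t]$ formed by the tuples that are regular in every
colour and have density at least $dp$ in colour $i$. Since $qd<1/2$,
every tuple that is regular in all colours lies in some $J_i$.

Let $(x_f)$ be a maximum fractional matching of $J_i$, of value
$\nu^*(J_i)$. Greedily choose $\floor{(1-2\eta)bx_f}$ disjoint edges of
colour $i$ across each tuple $f$. This is possible because at least
$2\eta b\ge\eta(b+1)$ vertices of each part remain unused, and the
unused sets have density at least $(d-\eta)p>0$. Hence
$\nu(H_i)\ge(1-2\eta)b\,\nu^*(J_i)-t^r$, and so
$\nu^*(J_i)/t\le1/L+\delta$ for large $n$.

By duality, $J_i$ has a fractional vertex cover
$(z_v^{(i)})_{v\in[t]}$ with values in $[0,1]$ and total $\nu^*(J_i)$.
A random $r$-tuple of indices is repeated or irregular with probability
at most $r^2/t_0+q\eta\le\delta$. Thus Lemma~\ref{lem:KLY} applies to
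the vectors $z_v=(z_v^{(1)},\ldots,z_v^{(q)})$. Put
$V_i=\bigcup_{v\in I_i}X_v$, and add the parts indexed by $I_0$ to
$V_1$. Then $\bigl||V_i|-c_in/L\bigr|\le3\alpha n\le\eps n$.

\step{Step 3: count the exceptional edges.}
Consider a tuple that avoids $I_0$, is regular in all colours, and has
fewer than $c_i$ members in $I_i$. Since $c_i\le r$, its cover weight in
coordinate $i$ is at most $1-1/c_i+1/(4r)<1$. It is therefore not in
$J_i$, and its density in colour $i$ is below $dp$.

Consequently, every edge $e$ with $|e\cap V_{\chi(e)}|<c_{\chi(e)}$ is
of one of three kinds. By Lemma~\ref{lem:cover}(a), at most
$20\alpha n\log n$ edges meet a part indexed by $I_0$. By
Lemma~\ref{lem:cover}(b), at most $\alpha n\log n$ edges meet some part
twice. The remaining ones lie in an irregular tuple or in a colour of
density below $dp$, and their number is at most
\[
 (3q\eta+qd)\,p\binom tr(b+1)^r\le\frac{8qd}r\,n\log n.
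\]
The total is at most $(42r\alpha+16qd)\,n\log n/(2r)$, which is less
than $\eps$ times the number of edges of $G_\tau$.
\end{proof}

\end{document}
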